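\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\Sha}{\mathrm{III}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Frob}{\mathrm{Frob}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}

\begin{document}

\title[Tate--Shafarevich Groups of Quadratic Twists]{Quadratic Twists Whose Tate--Shafarevich Group Has $p$-Primary Part $(\Z/p\Z)^2$}
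\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2003, Balog and Ono showed that many elliptic curves over $\Q$ with a rational point of odd prime order $p$ have infinitely many quadratic twists of rank zero whose Tate--Shafarevich group contains $(\Z/p\Z)^2$.
Heuristics of Cohen--Lenstra type predict that the $p$-primary part is often exactly this group.
In this paper, we prove that this happens for infinitely many twists of rank zero, for every elliptic curve with a rational point of order $p$ and good reduction at $p$.
The main step is to show that a cusp form of weight $3/2$ cannot vanish modulo $p^2$ on a sparse set of discriminants where it is forced to vanish modulo $p$.
As a consequence, the same conclusion holds with $p=3$ for every elliptic curve with a rational $3$-isogeny and good reduction at $3$.
\end{abstract}

\maketitle

\section*{Introduction}
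We first describe the problem and what is known about it. After that we state the results and explain how they are proved.

Let $E$ be an elliptic curve over $\Q$ and $p$ an odd prime. For a positive squarefree integer $d$, let $E_d$ be the twist of $E$ by $K_d=\Q(\sqrt{-d})$. Its $p^\infty$-Selmer group lies in an exact sequence
\[
0\longrightarrow E_d(\Q)\otimes\Q_p/\Z_p\longrightarrow\Sel(E_d)\longrightarrow\Sha(E_d)[p^\infty]\longrightarrow0 .
\]
If $\Sha(E_d)[p^\infty]$ is finite, the Cassels--Tate pairing shows that it has the form $X\times X$. Delaunay's heuristics \cite{De} suggest that each such group occurs for infinitely many twists, as far as local conditions allow. The first non-trivial case is $X=\Z/p\Z$.

Suppose that $E$ has a rational point of order $p$. Frey \cite{Fr} observed that, under local conditions on $d$, the group $\Sel(E_d)$ is trivial exactly when $p$ does not divide the class number of $K_d$. Vatsal \cite{Va} proved the corresponding congruence for $L(E_d,1)$. So the trivial group is obtained from indivisibility theorems for class numbers, such as those of Hartung \cite{Ha}, Wiles \cite{Wi} and Beckwith \cite{Be}.

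The work closest to ours is that of Balog and Ono \cite{BO}. For a large class of curves with a point of order $p$, they found infinitely many $d$ such that $p$ divides the class number of $K_d$ and $L(E_d,1)\ne0$. For these $d$ the rank is zero and $\Sha(E_d)$ contains $(\Z/p\Z)^2$. Elements of order $p$ in quadratic twist families were later constructed from isogenies by Bhargava, Klagsbrun, Lemke Oliver and Shnidman \cite{BKLS} and by Shnidman and Weiss \cite{SW}. These are lower bounds for the $p$-primary part. For $p=3$ and certain cubic twists of the Fermat cubic, Wu and Zhu \cite{WZ} recently determined the whole $3$-primary part by descent.

Our aim is to determine the group in the situation of Balog and Ono. The following theorem is proved in Section 7 (Theorem \ref{main}).

\begin{theorem*}
Let $p$ be an odd prime and $E$ an elliptic curve over $\Q$ with good reduction at $p$. Assume that the composition factors of $E[p]$ are $\Z/p\Z$ and $\mu_p$, as is the case if $E$ has a rational point of order $p$. Then there are infinitely many positive squarefree $d$ such that $L(E_d,1)\neq0$, the group $E_d(\Q)$ is finite, and
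\[
\Sha(E_d)[p^\infty]\cong\Z/p\Z\times\Z/p\Z .
\]
\end{theorem*}

Nothing is assumed about the reduction of $E$ away from $p$. By Mazur's theorem the hypothesis forces $p\in\{3,5,7\}$, and each of these primes occurs for infinitely many $j$-invariants. We prove only that there are infinitely many $d$, not that they have positive density. In Section 8 we deduce the following statement (Corollary \ref{cor}).

\begin{corollary*}
Every elliptic curve over $\Q$ with a rational $3$-isogeny and good reduction at $3$ has infinitely many quadratic twists $E'$ of rank zero with $\Sha(E')[3^\infty]\cong(\Z/3\Z)^2$.
\end{corollary*}

Let us explain the proof. By theorems of Waldspurger and of Greenberg and Vatsal, there is a cusp form $g=\sum b(j)e^{2\pi ijz}$ of weight $3/2$ such that $b(d)^2$ is the order of $\Sel(E_d)$ up to a $p$-adic unit. The usual non-vanishing theorems produce coefficients of minimal valuation. Here the minimum is $0$, and we need valuation exactly $1$.

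We therefore look only at indices of the form $m^p-t^2$. By an argument going back to Nagell \cite{Na}, their class numbers are divisible by $p$. Sums of coefficients over such indices are coefficients of index $m^p$ of a form $G$ of weight $2$, made from $g$ and a theta series. Passing to integral weight in order to use Galois representations is a familiar step; compare \cite{Wi} and \cite{BGS}. Modulo $p$, the relevant Hecke operators are the $p$-th powers $T_m^p$, and they do not detect $G$. We show that the algebra which they generate nevertheless contains $p$ times an operator which does detect $G$. This comes from the linear term of $(1+y)^p$, and it needs a Galois representation with large image. We obtain the large image from an auxiliary supercuspidal prime, in the manner of the good dihedral primes of Khare and Wintenberger \cite{KW}.

The paper is arranged as follows. In Section 1, we compare Selmer groups with class groups and $L$-values. In Section 2, we construct $G$ and find its type at the auxiliary prime by means of the Weil representation. In Section 3, we define the operators $\Phi_m$. In Section 4, we prove a lemma on subgroups of $SL_2$. In Section 5, we prove the theorem on forms of weight $3/2$; it is valid for every odd $p$. In Section 6, we construct one field with class number prime to $p$ and prescribed ramification, which is needed to normalize $g$. Sections 7 and 8 contain the proofs of the two results above, and Section 9 gives an example.

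\section*{Notations}
Throughout, $p$ is an odd prime, and $\ell,q,r$ denote primes. We fix an isomorphism $\mathbb{C}\cong\overline{\Q}_p$ and let $v$ be the valuation with $v(p)=1$. We denote by $\oo$ the ring of integers of a finite extension of $\Q_p$, which is enlarged whenever necessary, and by $\pp$ its maximal ideal. For $x\in\oo$ we have $x\notin p\pp$ if and only if $v(x)\le1$.

We put $\e(z)=\exp(2\pi\sqrt{-1}z)$ and $\theta(z)=\sum_{t\in\Z}\e(t^2z)$. Forms of half-integral weight are taken with respect to the factor of automorphy $\theta(\gamma z)/\theta(z)$, as in \cite{Sh}. A Fourier coefficient of a cusp form is zero if its index is not a positive integer.

The absolute Galois group of a field $L$ is $G_L$, and the class group of a number field $K$ is $\Cl(K)$. The cyclotomic character modulo $p$ is $\omega$.

\section{The Selmer Groups of the Twists}
In this section $E$ and $p$ satisfy the hypotheses of the theorem in the introduction. Since $E[p]$ is reducible, the reduction of $E$ at $p$ is ordinary.

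\begin{definition}
A positive squarefree integer $d$ is \emph{admissible} if $p$ is unramified in $K_d$ and every prime of bad reduction of $E$ is ramified in $K_d$.
\end{definition}

Let $d$ be admissible, let $K=K_d$ have discriminant $D$, and let $\chi_K$ be its quadratic character. The composition factors of $E_d[p]$ are $\chi_K$ and $\chi_K\omega$, and every bad prime of $E_d$ divides $D$. The order of $\mathcal{O}_K^\times$ is prime to $p$.

\begin{lemma}\label{local}
For $\ell\mid D$, the groups $H^0(\Q_\ell,\cdot)$ and $H^1(\Q_\ell,\cdot)$ vanish on $E_d[p]$ and on its composition factors. The Tamagawa numbers of $E_d$ and the order of $E_d(\Q)_{\mathrm{tors}}$ are prime to $p$.
\end{lemma}

\begin{proof}
The two composition factors are Cartier dual to each other, and both are ramified at $\ell\neq p$. So $H^0$ and $H^2$ vanish, and $H^1$ vanishes by the local Euler characteristic formula. The group $E_d(\Q_\ell)$ has a pro-$\ell$ subgroup of finite index and no $p$-torsion, so it has no quotient of order $p$. The last assertion follows.
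\end{proof}

The next lemma is a form of Frey's observation \cite{Fr}.

\begin{lemma}\label{frey}
We have $\Sel(E_d)=0$ if and only if $p\nmid|\Cl(K)|$.
\end{lemma}

\begin{proof}
Put $U=\operatorname{Spec}\Z[1/D]$. At a good prime, the local Kummer condition consists of the flat classes. Hence Lemma \ref{local} gives
\[
\Sel(E_d)[p]=H^1_{\mathrm{fl}}(U,E_d[p]).
\]
As $p$ is odd, a finite flat group scheme of order $p$ over $U$ is determined by its generic fibre. So $E_d[p]$ is an extension of $M_2$ by $M_1$ over $U$, where $M_1,M_2$ are the twists of $\Z/p\Z$ and $\mu_p$ by $\chi_K$, in some order. We get an exact sequence
\[
0\longrightarrow H^1_{\mathrm{fl}}(U,M_1)\longrightarrow\Sel(E_d)[p]\longrightarrow H^1_{\mathrm{fl}}(U,M_2).
\]
It suffices to show that both outer groups have order $|\Cl(K)[p]|$. They are the minus parts, for complex conjugation, of the cohomology groups of $\Z/p\Z$ and $\mu_p$ over $\mathcal{O}_K[1/D]$.

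For $\Z/p\Z$, the classes in the minus part are unramified above $D$ by Lemma \ref{local}, so the group is $\operatorname{Hom}(\Cl(K),\Z/p\Z)$. For $\mu_p$ we use the Kummer sequence. If $u\in\mathcal{O}_K[1/D]^\times$, then $u/\bar u\in\mathcal{O}_K^\times$, so the units contribute nothing to the minus part. The classes of the ramified primes have order at most $2$. Hence the group is $\Cl(K)[p]$.
\end{proof}

Let $\Omega_d$ be the real N\'eron period of $E_d$. We put $v(|\Sel(E_d)|)=\infty$ if this group is infinite.

\begin{proposition}\label{bsd}
Let $d$ and $d'$ be admissible. Then
\[
v\bigl(L(E_d,1)/\Omega_d\bigr)=v(|\Sel(E_d)|),
\]
and $\sqrt d\,\Omega_d/(\sqrt{d'}\,\Omega_{d'})$ is a rational number of valuation $0$.
\end{proposition}

\begin{proof}
Consider an elliptic curve over $\Q$ with good ordinary reduction at $p$ and a rational $p$-isogeny whose kernel is either unramified at $p$ and odd, or ramified at $p$ and even. Greenberg and Vatsal \cite[Theorem 1.3]{GV}, using Kato's divisibility \cite[Theorem 1.2]{GV}, proved that its $p$-adic $L$-function $\mathcal L$, normalized by the N\'eron period, generates the characteristic ideal of the dual of its Selmer group over the cyclotomic $\Z_p$-extension. This applies to $E_d$.

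We have $\mathcal L(0)=(1-\alpha^{-1})^2L(E_d,1)/\Omega_d$, where $\alpha$ is the unit root of Frobenius, and $v(1-\alpha^{-1})=v(|E_d(\F_p)|)$. If $\Sel(E_d)$ is infinite, then $\mathcal L(0)=0$ by Mazur's control theorem. If it is finite, then by \cite[Theorem 4.1]{Gr} the number $\mathcal L(0)$ is a $p$-adic unit times
\[
|E_d(\F_p)|^2\,|\Sel(E_d)|\,|E_d(\Q)_{\mathrm{tors}}|^{-2}\prod_\ell c_\ell ,
\]
where the $c_\ell$ are the Tamagawa numbers. Now Lemma \ref{local} gives the first assertion.

Under the isomorphism $E_d\cong E$ over $K$, a N\'eron differential of $E_d$ is $u/\sqrt{-d}$ times one of $E$, with $u\in\Q^\times$. Both curves have good reduction at $p$ and $p\nmid d$, so $v(u)=0$. Thus $\sqrt d\,\Omega_d$ is the absolute value of the imaginary period of $E$ times a rational number of valuation $0$.
\end{proof}

\section{The Weil Representation and The Form $G$}
From here until the end of Section 5, $p$ is any odd prime, $N$ is a multiple of $8p$, and
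\[
g(z)=\sum_{j\ge1}b(j)\e(jz)\in S_{3/2}(N,\chi)
\]
is a cusp form with the following properties.
\begin{itemize}
\item[(G1)] All $b(j)$ lie in $\oo$, and $b(j)=0$ if $p\mid j$.
\item[(G2)] For each $q\nmid N$, the form $g$ is an eigenform of $T(q^2)$ with an eigenvalue $\lambda_q\equiv\chi(q)(q+1)$ mod $\pp$. That is,
\begin{equation}\label{hecke}
b(q^2j)+\chi(q)\left(\frac{-j}{q}\right)b(j)+\chi(q)^2q\,b(j/q^2)=\lambda_qb(j).
\end{equation}
\item[(G3)] There is a squarefree $j_0$, having a prime factor which does not divide $N$, such that $b(j_0)\in\oo^\times$.
\end{itemize}
Let $A$ be the product of the primes dividing $N$, and put
\[
N_1=NA^2,\qquad n_0=1+A^2j_0,\qquad g_A(z)=g(A^2z)=\sum_{j\geq1}h(j)\e(jz).
\]
Then $g_A\in S_{3/2}(N_1,\chi)$, and the $h(j)$ also satisfy (\ref{hecke}).

The field $\Q(\mu_N,n_0^{1/p})$ has odd degree over $\Q(\mu_N)$, so by (G3) it does not contain $\sqrt{j_0}$. We can therefore choose an arbitrarily large prime $r>n_0$ which splits completely in this field and is inert in $\Q(\sqrt{j_0})$. Put $M=N_1r^2$. Then $r\equiv1$ mod $N$, and
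\begin{equation}\label{power}
n_0\text{ is a $p$-th power in }\Z_\ell^\times\text{ for every }\ell\mid M .
\end{equation}

Let $C=\F_{r^2}^\times/\F_r^\times$. It is cyclic of order $r+1$, which is prime to $p$, and conjugation acts on it by inversion. Let $\iota$ be its element of order $2$, the class of the square root of a non-residue.

\begin{definition}
Let $\psi_1,\psi_2$ be characters of $C$ with $\psi_1(\iota)=\psi_2(\iota)$, and put
\[
\Psi=\psi_1+\psi_1^{-1}-\psi_2-\psi_2^{-1}.
\]
For $n,t\in\Z$, set
\[
\varphi(n,t)=\begin{cases}\Psi\bigl(t+\sqrt{t^2-n}\bigr)&\text{if $t^2-n$ is a non-residue modulo }r,\\0&\text{otherwise.}\end{cases}
\]
We define
\[
G(z)=\sum_{n\ge1}c(n)\e(nz),\qquad c(n)=\sum_{t\in\Z}\varphi(n,t)h(n-t^2).
\]
\end{definition}

The value of $\varphi$ does not depend on the choice of the square root. We have $\Psi(1)=\Psi(\iota)=0$ and
\begin{equation}\label{scale}
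\varphi(a^2n,at)=\varphi(n,t)\qquad\text{for }r\nmid a .
\end{equation}
So $\varphi(t^2+j,t)$ vanishes if $r\mid tj$, and otherwise depends only on $j/t^2$ mod $r$. Hence $G$ is a linear combination of the products $(g_A\otimes\xi)(\theta\otimes\xi^{-1})$, where $\xi$ runs over the Dirichlet characters modulo $r$ and $\otimes$ denotes the twist of the Fourier coefficients. The two factors have level $M$ and characters $\chi\xi^2$ and $\xi^{-2}$. Therefore $G\in S_2(M,\chi)$.

\begin{lemma}\label{choice}
If $r$ is large enough, we can choose $\psi_1,\psi_2$ of order at least $2p+10$ such that $c(n_0)\in\oo^\times$.
\end{lemma}

\begin{proof}
Put $B=2p+10$. For $x\in C$, let $u(x)\in\oo/\pp$ be the sum of $h(n_0-t^2)$ over the $t$ such that $t^2-n_0$ is a non-residue and $x$ is the class of one of $t\pm\sqrt{t^2-n_0}$. With $\hat u(\psi)=\sum_xu(x)\psi(x)$ we have
\[
c(n_0)\equiv\hat u(\psi_1)-\hat u(\psi_2)\mod\pp .
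\]
Only the $t$ with $t^2<n_0$ contribute, so the size of the support of $u$ is bounded independently of $r$. The class of $\pi=t+\sqrt{t^2-n_0}$ determines $\pi/\bar\pi+\bar\pi/\pi=4t^2/n_0-2$, and hence determines $t^2$, because $r>n_0$. So for the class $x_0$ of $1+A\sqrt{-j_0}$ we have $u(x_0)=2b(j_0)\neq0$. Note that $x_0\ne1,\iota$.

Suppose that the lemma fails. Then on the characters of order at least $B$, the value $\hat u(\psi)$ depends only on $\psi(\iota)$. By changing the values of $u$ at $1$ and $\iota$, we obtain a non-zero function whose Fourier transform is supported on characters of order less than $B$. By Fourier inversion this function is invariant under the subgroup of $B!$-th powers. Its support then has at least $(r+1)/B!$ elements, which is impossible for large $r$.
\end{proof}

We fix such $r,\psi_1,\psi_2$. Let $\eta_i$ be the restriction of $\psi_i$ to the group $C^1$ of elements of norm one in $\F_{r^2}$. The image of $C^1$ in $C$ has index $2$, so $\eta_i$ has order at least $p+5$.

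We recall some facts on the Weil representations of $SL_2(\F_r)$; see for example \cite[\S4.1]{Bu}. Put $\mathbf u(x)=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$ and fix a non-residue $\varepsilon$. For $a\in\F_r^\times$, let $W_a$ be the Weil representation on the functions of $y\in\F_r$ in which $\mathbf u(x)$ acts as multiplication by $\e(-axy^2/r)$. The lower triangular subgroup acts on the constant function through the Legendre symbol of a diagonal entry. The even parts $W_1^+$ and $W_\varepsilon^+$ are irreducible, non-isomorphic and of dimension $(r+1)/2$.

The product $W_1\otimes W_\varepsilon$ is the Weil representation of the norm form, acting on the functions of $t+y\sqrt{-\varepsilon}\in\F_{r^2}$. If $\eta$ is a character of $C^1$ with $\eta^2\neq1$, the functions transforming by $\eta$ form an irreducible representation $\pi_\eta\cong\pi_{\eta^{-1}}$. It is the restriction of the cuspidal representation of $GL_2(\F_r)$ attached to any extension of $\eta$ to $\F_{r^2}^\times$.

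\begin{lemma}\label{type}
The form $G(z/r)$ has level $\Gamma(N_1r)$. Under $\Gamma(N_1)/\Gamma(N_1r)=SL_2(\F_r)$ it generates a sum of copies of $\pi_{\eta_1}$ and $\pi_{\eta_2}$.
\end{lemma}

\begin{proof}
We let $\gamma\in\Gamma(N_1)$ act on forms by $f\mapsto f|\gamma^{-1}$. Suppose that $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ with $r\mid b$. Then $(\gamma z)/r=\gamma'(z/r)$ with $\gamma'=\left(\begin{smallmatrix}a&b/r\\cr&d\end{smallmatrix}\right)\in\Gamma_1(N_1)$. The theta multipliers of $\gamma$ and $\gamma'$ differ by $\left(\frac rd\right)=\left(\frac dr\right)$. So $\gamma$ multiplies both $\theta(z/r)$ and $g_A(z/r)$ by $\left(\frac dr\right)$.

Let $I$ be the representation of $SL_2(\F_r)$ induced from this character of the lower triangular subgroup, and let $w$ be its standard generator. We obtain equivariant maps from $I$ to spaces of forms, sending $w$ to $\theta(z/r)$ and to $g_A(z/r)$ respectively. Likewise $w\mapsto(1,1)$ defines a map $I\to W_1^+\oplus W_\varepsilon^+$. It is surjective, hence an isomorphism since $\dim I=r+1$.

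Let $w_s$ be the component of $w$ on which $\mathbf u(x)$ acts by $\e(-sx/r)$. Under the first two maps it goes to the part of the Fourier series with indices congruent to $s$. For $s\neq0$, under the third map it goes to the characteristic function of $\{y^2=s\}$ in $W_1$ if $s$ is a residue, and to that of $\{\varepsilon y^2=s\}$ in $W_\varepsilon$ if not.

Multiplication of forms now gives an equivariant map from $I\otimes I$ to the forms of weight $2$. The form $G(z/r)$ is the image of
\[
\sum_{t\in\F_r^\times/\{\pm1\}}\ \sum_{s\text{ non-residue}}\varphi(t^2+s,t)\,w_{t^2}\otimes w_s .
\]
This vector lies in $W_1\otimes W_\varepsilon$. Because $\Psi(1)=\Psi(\iota)=0$, it is the function $\Psi$ on $\F_{r^2}^\times$, extended by $0$ at $0$. The lemma follows.
\end{proof}

Let $\T$ be the $\oo$-algebra generated by the Hecke operators $T_q$, $q\nmid M$, acting on the Hecke module generated by $G$. We enlarge $\oo$ so that it contains all their eigenvalues. Then $\T$ has finite index in a product of copies of $\oo$. For a maximal ideal $\mm$ of $\T$, let $\bar\rho_\mm$ be the associated semisimple representation of $G_\Q$ over $\oo/\pp$. It is unramified outside $M$.

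\begin{proposition}\label{big}
For every $\mm$, the projective representation attached to $\bar\rho_\mm$ is ramified at $r$. Its image is conjugate to $PSL_2(\F)$ or $PGL_2(\F)$ for a finite field $\F$ of characteristic $p$ with $|\F|\ge p+4$.
\end{proposition}

\begin{proof}
Let $\Pi$ be a cuspidal automorphic representation in which $G$ has a non-zero component. The adelic form attached to $G(z/r)$ is a translate of the one attached to $G$. The representations $\pi_{\eta_i}$ are self-dual and invariant under conjugation by $GL_2(\F_r)$. So by Lemma \ref{type}, the vectors of $\Pi_r$ fixed by $1+rM_2(\Z_r)$ contain a cuspidal representation of $GL_2(\F_r)$, attached to a character $\xi$ of $\F_{r^2}^\times$ extending some $\eta_i$. Thus $\Pi_r$ is supercuspidal of depth zero.

By local-global compatibility \cite{Ca1}, the Galois representation of $\Pi$ restricted to $G_{\Q_r}$ is induced from the unramified quadratic extension. The ratio of its two inertial characters has the order of $\xi^{r-1}$, which is the order of $\eta_i$. This order is prime to $p$. Hence $\bar\rho_\mm|_{G_{\Q_r}}$ is absolutely irreducible, and the projective image of inertia at $r$ is cyclic of order prime to $p$ and at least $p+5$.

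By Dickson's classification, the projective image of $\bar\rho_\mm$ is dihedral, $PSL_2(\F)$ or $PGL_2(\F)$. Suppose that it is dihedral. Its cyclic subgroup of index $2$ contains the image of inertia at $r$, so it corresponds to a quadratic field unramified outside $N$. Such a field lies in $\Q(\mu_N)$, so $r$ splits in it. This contradicts the irreducibility at $r$. Finally, an element of $PGL_2(\F)$ of order prime to $p$ has order at most $|\F|+1$.
\end{proof}

\section{The Operators $\Phi_m$}
Let $\Lambda:\T\to\oo$ be the linear form which sends $T$ to the first Fourier coefficient of $G|T$. Then $\Lambda(T_n)=c(n)$ for $n$ prime to $M$. We modify $T_{m^p}$ so as to remove the terms of $c(m^p)$ for which $t+\sqrt{t^2-m^p}$ need not generate the $p$-th power of an ideal.

\begin{definition}
Let $\beta$ be the multiplicative function on the positive integers prime to $M$ given by
\[
\sum_{i\ge0}\beta(q^i)Y^i=\frac{1-\lambda_qY+\chi(q)^2qY^2}{1-\chi(q)Y}.
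\]
For squarefree $m$ prime to $M$, we put
\[
\Phi_m=\sum_{f\,\mid\,m^{(p-1)/2}}\beta(f)\,T_{m^p/f^2}=\prod_{q\mid m}\Phi_q\in\T .
\]
\end{definition}

\begin{lemma}\label{monic}
The operator $\Phi_q$ is a monic polynomial of degree $p$ in $T_q$, whose coefficients are universal integral polynomials in $\lambda_q$, $\chi(q)$ and $q$. Moreover $\Phi_q\equiv T_q^p$ mod $\pp\T$.
\end{lemma}

\begin{proof}
The first assertion follows from $T_{q^{i+1}}=T_qT_{q^i}-\chi(q)qT_{q^{i-1}}$. By (G2), the series defining $\beta$ is congruent to $1-\chi(q)qY$ mod $\pp$. So $\Phi_q\equiv T_{q^p}-\chi(q)qT_{q^{p-2}}$. The right hand side is the sum of the $p$-th powers of the roots of $X^2-T_qX+\chi(q)q$, and this is congruent to $T_q^p$.
\end{proof}

\begin{lemma}\label{sieve}
Let $\mathcal T_m$ be the set of integers $t$ with $t^2<m^p$ such that for each $q\mid m$, either $q\nmid t$ or $q^{(p+1)/2}\mid t$. Put $f_t=\gcd(t,m^{(p-1)/2})$. Then $\Lambda(\Phi_m)$ is an $\oo$-linear combination of the numbers
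\[
h\bigl((m^p-t^2)/f_t^2\bigr),\qquad t\in\mathcal T_m .
\]
\end{lemma}

\begin{proof}
By (\ref{scale}),
\[
\Lambda(\Phi_m)=\sum_{t^2<m^p}\varphi(m^p,t)\sum_{f\mid f_t}\beta(f)\,h\bigl((m^p-t^2)/f^2\bigr).
\]
Fix $t$, put $j'=(m^p-t^2)/f_t^2$, and let $q\mid m$. If $q^{(p+1)/2}\nmid t$, then $-j'$ is a non-zero square modulo $q$. Otherwise $\ord_q(j')=1$. In both cases $q^2\nmid j'$. So (\ref{hecke}) gives $h(j'f^2)=h(j')s(f)$ for $f$ composed of primes dividing $m$, where $s$ is multiplicative and
\[
\sum_{i\ge0}s(q^i)Y^i=\frac{1-\chi(q)\left(\frac{-j'}q\right)Y}{1-\lambda_qY+\chi(q)^2qY^2}.
\]
Hence the inner sum is $h(j')$ times the product, over $q\mid m$, of the coefficients of $Y^{\ord_q(f_t)}$ in
\[
\frac{1-\chi(q)\left(\frac{-j'}q\right)Y}{1-\chi(q)Y}.
\]
These coefficients lie in $\oo$. If $q\mid t$ and $q^{(p+1)/2}\nmid t$, then the series is $1$ and $\ord_q(f_t)>0$, so the coefficient is zero.
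\end{proof}

\begin{proposition}\label{class}
Suppose that $v(\Lambda(\Phi_m))\le1$. Then there is $j$ with $v(b(j))\le1$ such that the field $K=\Q(\sqrt{-j})$ has class number divisible by $p$, and no prime factor of $m$ is inert in $K$.
\end{proposition}

\begin{proof}
By Lemma \ref{sieve} there are $t\in\mathcal T_m$ and $j$ with
\[
m^p=t^2+A^2f_t^2j,\qquad v(b(j))\le1 .
\]
By (G1) we have $p\nmid j$, so $p$ is unramified in $K$. Put $\pi=t+Af_t\sqrt{-j}$, and let $q\mid m$. If $q\nmid t$, then $q$ splits in $K$, and only one prime above $q$ divides $\pi$, because $\pi+\bar\pi=2t$. If $q^{(p+1)/2}\mid t$, then $\ord_q(j)=1$ and $q$ ramifies. Since $\pi\bar\pi=m^p$, it follows that $(\pi)=\mathfrak a^p$ for an integral ideal $\mathfrak a$.

Suppose that $p\nmid|\Cl(K)|$. Then $\mathfrak a$ is principal. As $|\mathcal O_K^\times|$ is prime to $p$, we have $\pi=\alpha^p$ with $\alpha\in\mathcal O_K$. Now $(\alpha-\bar\alpha)^p\equiv\pi-\bar\pi\equiv0$ mod $p$, and $\mathcal O_K/p$ is reduced. So $\alpha\equiv\bar\alpha$ mod $p$, and therefore $\pi\equiv\bar\pi$ mod $p^2$. But $\pi-\bar\pi=2Af_t\sqrt{-j}$ is not divisible by $p^2$.
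\end{proof}

\section{Subgroups of $SL_2$ over Finite Local Rings}
Statements like the following are well known in the study of images of Galois representations. We include a proof of the version we need.

\begin{lemma}\label{group}
Let $R$ be a finite local ring of residue characteristic $p$, and let $\F$ be a subfield of its residue field with $|\F|\ge7$. Let $\mathcal G\subset SL_2(R)$ be a subgroup whose reduction is $SL_2(\F)$, and let $R_0$ be the subring generated by the traces of its elements. Then $R_0$ is local with residue field $\F$, and $\mathcal G$ is conjugate to $SL_2(R_0)$ in $GL_2(R)$. Moreover, every proper normal subgroup of $\mathcal G$ reduces into $\{\pm1\}$.
\end{lemma}

\begin{proof}
The assertion on $R_0$ is clear. A residually absolutely irreducible representation over $R$ can be realized over the subring generated by its traces \cite[Th\'eor\`eme 2]{Ca2}. So we may assume that $R=R_0$. We show that $\mathcal G=SL_2(R)$ by induction on $|R|$, the case of a field being trivial.

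Let $J$ be a minimal non-zero ideal. By induction $\mathcal G$ maps onto $SL_2(R/J)$. The kernel of $SL_2(R)\to SL_2(R/J)$ is $\mathfrak{sl}_2(\F)$, and it has no proper non-zero additive subgroup stable under $SL_2(\F)$. Indeed, a non-zero stable subgroup contains an element with non-zero lower left entry. Applying the operators $(\operatorname{Ad}\mathbf u(x)-1)(\operatorname{Ad}\mathbf u(1)-1)$ to it gives all strictly upper triangular matrices, and their conjugates generate $\mathfrak{sl}_2(\F)$.

So either $\mathcal G=SL_2(R)$, or $\mathcal G\to SL_2(R/J)$ is an isomorphism. In the second case its inverse is a lift to $R$ of the standard representation $SL_2(R/J)\to GL_2(\F)$. For $|\F|\notin\{2,3,5\}$, the universal deformation of this representation is the inclusion into $GL_2(R/J)$, by the theorem of Dorobisz \cite{Do} and of Eardley and Manoharmayum \cite{EM}. Hence the traces of $\mathcal G$ lie in the image of a ring homomorphism $R/J\to R$. This is impossible, since they generate $R$.

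The group $SL_2(R)$ is generated by elementary matrices, and each of them is a commutator with a diagonal matrix. So the group is perfect. A normal subgroup which does not reduce into $\{\pm1\}$ reduces onto $SL_2(\F)$. The quotient by it is then a perfect $p$-group, hence trivial.
\end{proof}

\section{Coefficients of Valuation at Most One}

\begin{theorem}\label{half}
Let $p$ be an odd prime, let $8p\mid N$, and let $g=\sum b(j)\e(jz)\in S_{3/2}(N,\chi)$ satisfy (G1), (G2) and (G3). Then there are infinitely many imaginary quadratic fields $K$ such that $p$ divides $|\Cl(K)|$ and $K=\Q(\sqrt{-j})$ for some $j$ with $v(b(j))\le1$.
\end{theorem}

We keep the notations of Sections 2 and 3, and prove two lemmas first. Put $\overline\T=\T/p\pp\T$. The form $\Lambda$ induces a map $\overline\T\to\oo/p\pp$. For a maximal ideal $\mm$ of $\T$, let $e_\mm$ be the corresponding idempotent. By Lemma \ref{choice} we can fix $\mm$ such that
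\begin{equation}\label{unit}
\Lambda(e_\mm T_{n_0})\in\oo^\times .
\end{equation}
Let $R=e_\mm\overline\T$, a finite local ring. Since $\bar\rho_\mm$ is absolutely irreducible, there is by \cite{Ca2} a representation
\[
\rho:G_\Q\longrightarrow GL_2(R),
\]
unramified outside $M$, with $\tr\rho(\Frob_q)=T_q$ and $\det\rho(\Frob_q)=\chi(q)q$.

By the Shimura correspondence \cite{Sh}, the $\lambda_q$ are Hecke eigenvalues of a modular form of weight $2$ whose level is composed of primes dividing $N$. So they are the traces of Frobenius in a representation $G_\Q\to GL_2(\oo)$ unramified outside $N$. Let $L$ be the field cut out by this representation modulo $p\pp$, and put $L'=L\Q^{\mathrm{ab}}$. The prime $r$ is unramified in $L$. The classes of $\lambda_q$, $\chi(q)$ and $q$ modulo $p\pp$ depend only on the Frobenius class of $q$ in a finite Galois subextension of $L'$.

Let $\F$ be the field of Proposition \ref{big}.

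\begin{lemma}\label{traces}
There are a local subring $R_0\subset R$ with residue field $\F$ and units $c_\sigma\in R^\times$, for $\sigma\in G_\Q$, with the following properties.
\begin{itemize}
\item[(1)] For every $\sigma$, the set of traces of $\rho$ on the coset $\sigma G_{L'}$ is $c_\sigma R_0$.
\item[(2)] For some $\sigma$ we have $e_\mm T_{n_0}\in c_\sigma^pR_0$.
\end{itemize}
\end{lemma}

\begin{proof}
The group $\rho(G_{\Q^{\mathrm{ab}}})$ is the commutator subgroup of the image of $\rho$. By Proposition \ref{big}, after enlarging $\oo$ and conjugating, its reduction is $SL_2(\F)$. By Lemma \ref{group} we may assume that it equals $SL_2(R_0)$.

Its normal subgroup $\rho(G_{L'})$ is also $SL_2(R_0)$. Otherwise it would reduce into $\{\pm1\}$. The projective image of $G_L$ under $\bar\rho_\mm$ would then be an abelian normal subgroup of $PSL_2(\F)$ or $PGL_2(\F)$, hence trivial. But the projective representation is ramified at $r$, and $L$ is not.

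Each $\rho(\sigma)$ normalizes $SL_2(R_0)$, hence also its $R_0$-span $M_2(R_0)$. Every automorphism of this $R_0$-algebra is inner, since $R_0$ is local. Therefore
\[
\rho(\sigma)=c_\sigma\gamma_\sigma,\qquad c_\sigma\in R^\times,\quad\gamma_\sigma\in GL_2(R_0).
\]
The coset $\gamma_\sigma SL_2(R_0)$ consists of all matrices over $R_0$ with a given determinant, so its traces fill $R_0$. This proves (1).

The map $\sigma\mapsto c_\sigma R_0^\times$ is a character with values in $R^\times/R_0^\times$, unramified outside $M$. So it factors through the cyclotomic character with values in $\prod_{\ell\mid M}\Z_\ell^\times$. In $R$, the operator $T_{q^i}$ is the trace of $\operatorname{Sym}^i\rho(\Frob_q)$, and so lies in $c_{\Frob_q}^iR_0$. Hence $e_\mm T_{n_0}\in c_\nu R_0$ for an element $\nu$ whose cyclotomic character is $n_0$. Now (2) follows from (\ref{power}).
\end{proof}

Let $\mathcal A$ be the $\oo$-subalgebra of $\overline\T$ generated by the $\Phi_q$, $q\nmid M$.

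\begin{lemma}\label{key}
The algebra $\mathcal A$ contains $e_\mm$ and $p\,e_\mm T_{n_0}$.
\end{lemma}

\begin{proof}
Two different $\oo$-algebra homomorphisms $\T\to\oo/\pp$ differ on some $T_q$. By Lemma \ref{monic} they differ on $\Phi_q$. So different maximal ideals of $\overline\T$ lie over different maximal ideals of the finite ring $\mathcal A$. This gives $e_\mm\in\mathcal A$.

Take $\sigma$ as in Lemma \ref{traces} (2), and write $e_\mm T_{n_0}=c_\sigma^py$ with $y\in R_0$. By Lemma \ref{monic}, Lemma \ref{traces} (1) and the Chebotarev density theorem, there is one monic polynomial $F\in(\oo/p\pp)[X]$ of degree $p$ such that for each $x\in c_\sigma R_0$ we have $F(x)=e_\mm\Phi_q$ for some $q$. In particular $F(x)\in\mathcal A$ for all $x\in c_\sigma R_0$.

Let $\mu$ be the group of roots of unity of order dividing $|\F|-1$ in $\oo$. Its image in $R$ lies in $R_0$, by the uniqueness of Teichm\"uller lifts. Since $|\mu|>p$, the orthogonality of the characters of $\mu$ gives
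\[
\frac1{|\mu|^2}\sum_{a,a'\in\mu}a^{-p}a'^{-1}F\bigl(c_\sigma a(1+a'y)\bigr)
=\frac1{|\mu|}\sum_{a'\in\mu}a'^{-1}c_\sigma^p(1+a'y)^p=p\,c_\sigma^py .
\]
The left hand side lies in $\mathcal A$, because $|\mu|$ is prime to $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{half}]
Let $K_1,\dots,K_s$ be any imaginary quadratic fields. We construct a field as in the theorem which is different from all of them.

Each $K_i$ lies in $L'$. By Lemma \ref{traces} (1) and the Chebotarev density theorem, there are distinct primes $q_i\nmid M$ such that $q_i$ is inert in $K_i$ and $T_{q_i}$ is a unit in $R$. By Lemma \ref{monic}, $e_\mm\Phi_{q_i}$ is a unit of $R$, and hence of its finite subring $e_\mm\mathcal A$. So Lemma \ref{key} gives
\[
p\,e_\mm T_{n_0}\in\Phi_{q_1}\cdots\Phi_{q_s}\mathcal A .
\]

The image of $\Phi_q$ in $\overline\T$ depends only on the Frobenius class of $q$ in a finite Galois extension of $\Q$ unramified outside $M$. This follows from Lemma \ref{monic} and the Galois representations of the eigenforms occurring in $G$, taken modulo a high power of $\pp$. So each value of $\Phi_q$ is taken for infinitely many $q$, and in a product of such operators we may assume that the primes are distinct. Thus $p\,e_\mm T_{n_0}$ is an $\oo$-linear combination in $\overline\T$ of operators $\Phi_m$, with $m$ squarefree and divisible by $q_1\cdots q_s$.

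By (\ref{unit}) we have $\Lambda(p\,e_\mm T_{n_0})\notin p\pp$. Hence $v(\Lambda(\Phi_m))\le1$ for one of these $m$. Proposition \ref{class} gives a field $K$ with the required properties in which no $q_i$ is inert. In particular $K\neq K_i$ for all $i$.
\end{proof}

\section{Construction of the First Field}
To verify (G3) we need one field with class number prime to $p$ which is ramified at given primes. Wiles's theorem \cite{Wi} imposes congruence conditions on these primes, and the bad primes of our curves need not satisfy them. So we prove the version that we use.

\begin{proposition}\label{seed}
Let $S$ be a finite non-empty set of primes not containing $p$. There is an imaginary quadratic field $K$ which is ramified at every prime of $S$ and unramified at $p$, and which has $p\nmid|\Cl(K)|$.
\end{proposition}

For $p=3$, the average of $|\Cl(K)[3]|$ over the imaginary quadratic fields with finitely many prescribed completions is $2$, by the Davenport--Heilbronn theorem in the form given by Bhargava and Varma \cite{BV}. The proposition follows in this case.

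Assume for the rest of this section that $p\ge5$. The next lemma is due in substance to Ramakrishna and Khare; see \cite{Ra} and \cite[Theorem 1]{Kh}. We give the argument in order to make clear that it covers $p=5$.

\begin{lemma}\label{unique}
There are a squarefree integer $T$, prime to $p$ and divisible by all primes of $S$, and a surjective representation $\bar\rho:G_\Q\to GL_2(\F_p)$, such that exactly one newform of weight $2$ on $\Gamma_0(T)$ has residual representation $\bar\rho$.
\end{lemma}

\begin{proof}
The curve $y^2+xy=x^3+a$ has $c_4=1$ and discriminant $-a(1+432a)$. The field $\Q(a)$ has degree $2$ over $\Q(j)$ and $SL_2(\F_p)$ is perfect, so the Galois group of the $p$-torsion over $\Q(a)$ is $GL_2(\F_p)$. By Hilbert's irreducibility theorem we can choose $a\in\Z$ such that the representation $\bar\rho$ on the $p$-torsion is still surjective, $a\equiv\ell$ mod $\ell^2$ for $\ell\in S$, and $p\nmid a(1+432a)$. The curve is semistable and has good reduction at $p$, and $\bar\rho$ is ramified at each prime of $S$. Let $T_0$ be the product of the primes $\ell\ne p$ at which $\bar\rho$ is ramified. By modularity and Ribet's level lowering \cite{Ri}, $\bar\rho$ comes from a newform of weight $2$ on $\Gamma_0(T_0)$.

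Let $Q$ be a product of distinct primes $q\nmid pT_0$ for which $\bar\rho(\Frob_q)$ is conjugate to $\operatorname{diag}(2,1)$. Then $q\equiv2$ mod $p$ and $\tr\bar\rho(\Frob_q)=q+1$. As $p>3$, the level raising theorem of Diamond and Taylor \cite[Theorem A]{DT} shows that $\bar\rho$ comes from a newform of weight $2$ on $\Gamma_0(T_0Q)$.

Every such newform gives a deformation of $\bar\rho$ with cyclotomic determinant which is flat at $p$, has unipotent inertia at the primes of $T_0$, is special at the primes of $Q$, and is unramified elsewhere. The tangent space of this deformation problem is a Selmer group $H^1_Q(V)$, where $V=\operatorname{Ad}^0\bar\rho$. If it is zero, then the deformation ring is a quotient of $\Z_p$ and the newform is unique. So it suffices to find $Q$ with $H^1_Q(V)=0$.

The local conditions have dimension $\dim H^0(\Q_\ell,V)$ for $\ell\neq p$, and $\dim H^0(\Q_p,V)+1$ at $p$. At $q\mid Q$, the local condition is the line $H^1(\Q_q,\mu_p)$, and it meets the unramified classes only in $0$. See \cite[\S2]{DDT} and \cite{Ra}. By the Greenberg--Wiles formula, $H^1_Q(V)$ has the same dimension as the dual Selmer group in $H^1(\Q,V(1))$. Suppose that this dimension is positive, and let $x$ and $x'$ be cocycles representing non-zero classes of the two groups.

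We have $H^1(GL_2(\F_p),V(1))=0$, because the scalars act non-trivially. We also have $H^1(GL_2(\F_p),V)=0$. Indeed, $H^1$ of the upper unipotent subgroup is a line on which $\operatorname{diag}(a,d)$ acts by $(d/a)^2$, and this character is non-trivial for $p\ge5$. The modules $V$ and $V(1)$ are irreducible and not isomorphic. Hence $(x,x')$ maps $\ker\bar\rho$ onto $V\times V(1)$.

The element $\operatorname{diag}(2,1)$ has $1$ as a simple eigenvalue on both modules. So by the Chebotarev density theorem there is a further prime $q$ of the above kind at which $x$ and $x'$ span the lines of unramified classes. Let $y\in H^1_{Qq}(V)$. By global reciprocity, $y$ is orthogonal to $x'$ at $q$. So $y$ is unramified at $q$, and therefore locally trivial there. Thus $H^1_{Qq}(V)$ is a subspace of $H^1_Q(V)$ which does not contain $x$. Repeating this step, we reach the dimension $0$.
\end{proof}

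\begin{proof}[Proof of Proposition \ref{seed} for $p\geq5$]
Take $T$ and $\bar\rho$ from Lemma \ref{unique}. For $q\nmid T$ put $\tau_k(q)=\sum_fw_fa_q(f)$, where $f$ runs over the newforms of weight $k$ on $\Gamma_0(T)$ and $w_f=\pm1$ is the eigenvalue of the Fricke involution. The trace formula of Skoruppa and Zagier \cite{SZ}, as recorded for squarefree level in \cite[\S2]{Zu}, reads
\[
\begin{aligned}
\tau_2(q)&=q+1-\frac12\sum_tH(4Tq-T^2t^2),\\
\tau_4(q)&=-\frac12\sum_t(Tt^2-q)H(4Tq-T^2t^2).
\end{aligned}
\]
Here $H$ is the Hurwitz class number and $t$ runs over the integers with $Tt^2<4q$. Therefore
\begin{equation}\label{trace}
\frac12\sum_t(4q-Tt^2)H(4Tq-T^2t^2)=\tau_4(q)-3q\,\tau_2(q)+3q^2+3q .
\end{equation}

For $q\nmid pT$, the right hand side modulo $\pp$ is the value at $\Frob_q$ of a linear combination of characters of irreducible representations of $G_\Q$ over $\overline\F_p$. We claim that the coefficient of $\bar\rho\otimes\omega$ is $\pm3$. By Lemma \ref{unique}, we only have to show that $\bar\rho\otimes\omega$ does not come from a form of weight $4$ and level $T$.

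Let $\omega_2$ be a fundamental character of level $2$. For a form of weight $2\le k\le p+1$ and level prime to $p$, the inertial characters at $p$ are $\{1,\omega^{k-1}\}$ or $\{\omega_2^{k-1},\omega_2^{p(k-1)}\}$ \cite[Theorems 2.5 and 2.6]{Ed}. So in weight $4$ one of them is $\omega_2^0$ or $\omega_2^3$. For $\bar\rho\otimes\omega$, the exponents of $\omega_2$ are $p+1,2p+2$ or $p+2,2p+1$. These lie strictly between $3$ and $p^2-1$, which proves the claim.

By the linear independence of characters and the Chebotarev density theorem, (\ref{trace}) is non-zero modulo $\pp$ for some $q\nmid pT$. Hence for some $t$, both $4q-Tt^2$ and $H(4Tq-T^2t^2)$ are $p$-adic units. Let $K$ be the imaginary quadratic field defined by $X^2-TtX+Tq$. This polynomial is Eisenstein at each prime of $T$, and its discriminant is prime to $p$. Its Hurwitz class number is a multiple of $|\Cl(K)|$ in $\Z[1/6]$. So $K$ has the required properties.
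\end{proof}

\section{The Tate--Shafarevich Groups}
We use Waldspurger's theorems in the following form.

\begin{theorem}[Waldspurger]\label{wald}
Let $E$ be an elliptic curve over $\Q$, and let $S$ be a finite set of primes containing $2$ and the bad primes of $E$. Let $d_0$ be a positive squarefree integer with $L(E_{d_0},1)\ne0$. Then there is a form $g=\sum b(j)\e(jz)\in S_{3/2}(N,\chi)$, for some $N$ composed of primes of $S$ and some $\chi$, with the following properties.
\begin{itemize}
\item[(1)] We have $b(d_0)=1$, and $g|T(q^2)=\chi(q)a_q(E)g$ for $q\notin S$.
\item[(2)] If $d$ is positive and squarefree and $d/d_0\in\Q_\ell^{\times2}$ for all $\ell\in S$, then for some root of unity $\zeta_d$,
\[
b(d)^2=\zeta_d\,\frac{\sqrt d\,L(E_d,1)}{\sqrt{d_0}\,L(E_{d_0},1)} .
\]
\end{itemize}
\end{theorem}

Let us indicate how this is read off from the literature. Consider the theta lift to the metaplectic group of the automorphic representation of $E_{d_0}$, with respect to the additive character whose real component is $\e(d_0x)$. Since $L(E_{d_0},1)\ne0$, this lift is non-zero and has a non-zero Fourier coefficient for that character \cite{Wa2}. It is holomorphic of weight $3/2$ and unramified outside $S$.

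At $\ell\in S$, take a vector which is not killed by the Whittaker functional. By averaging, we may assume that it is fixed by the integral upper unipotent matrices and is an eigenvector of the diagonal units. At $q\notin S$, take the spherical vector. It is not killed either, for otherwise its Whittaker function would vanish identically, by the Hecke recursion and $\ord_q(d_0)\le1$. This gives a form satisfying (1). Then (2) is \cite[Corollaire 2]{Wa1}; see also \cite{BM}.

\begin{theorem}\label{main}
Let $p$ be an odd prime and $E$ an elliptic curve over $\Q$ with good reduction at $p$, such that the composition factors of $E[p]$ are $\Z/p\Z$ and $\mu_p$. Then there are infinitely many admissible $d$ such that $E_d(\Q)$ is finite and
\[
v\bigl(L(E_d,1)/\Omega_d\bigr)=2,\qquad\Sha(E_d)[p^\infty]\cong(\Z/p\Z)^2 .
\]
\end{theorem}

\begin{proof}
Let $S$ consist of $2$, $p$ and the bad primes of $E$, and choose a prime $\ell_0\notin S$. By Proposition \ref{seed} there is an admissible $d_0$, divisible by $\ell_0$, with $p\nmid|\Cl(K_{d_0})|$. By Lemma \ref{frey} and Proposition \ref{bsd}, $L(E_{d_0},1)/\Omega_{d_0}$ is a $p$-adic unit.

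Take $g$ from Theorem \ref{wald}, and delete all its coefficients except those with $j/d_0\in\Z_\ell^{\times2}$ for every $\ell\in S$. This is done by the operators $U_\ell$, $V_\ell$ and quadratic twists at the primes of $S$. It preserves the character and the relations (\ref{hecke}), and raises the level only at primes of $S$. We call the result $g$ again, and choose its level $N$ so that $8\mid N$ and $S$ is the set of prime factors of $N$.

Let $j=df^2$ be one of the remaining indices, with $d$ squarefree. Then $f$ is prime to $N$, and $K_d$ has the same completions as $K_{d_0}$ at the primes of $S$. So $d$ is admissible. By Theorem \ref{wald} (2) and Proposition \ref{bsd}, $b(d)$ is algebraic and
\begin{equation}\label{val}
2v(b(d))=v\bigl(L(E_d,1)/\Omega_d\bigr)=v(|\Sel(E_d)|).
\end{equation}
By (\ref{hecke}), $b(j)$ is $b(d)$ times an algebraic integer. So all coefficients of $g$ are algebraic and have valuation at least $0$. They lie in one number field, since this is true for the form $g\theta$ of integral weight. As $p\nmid d_0$, we obtain (G1). Property (G2) holds because $a_q(E)\equiv q+1$ mod $p$, and (G3) holds with $j_0=d_0$.

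By Theorem \ref{half} there are infinitely many squarefree $d$ such that $p$ divides $|\Cl(K_d)|$ and $v(b(df^2))\le1$ for some $f$. Such a $d$ is admissible and has $v(b(d))\le1$. By (\ref{val}), $\Sel(E_d)$ is finite of order at most $p^2$. Hence $E_d(\Q)$ is finite and $\Sel(E_d)=\Sha(E_d)[p^\infty]$. This group is non-zero by Lemma \ref{frey}, and it has the form $X\times X$ by the Cassels--Tate pairing. Therefore $X\cong\Z/p\Z$, and (\ref{val}) gives the valuation of the $L$-value.
\end{proof}

\section{A Corollary}

\begin{corollary}\label{cor}
Let $E$ be an elliptic curve over $\Q$ with a rational $3$-isogeny and good reduction at $3$. Then $E$ has infinitely many quadratic twists $E'$ with $L(E',1)\neq0$, $E'(\Q)$ finite and $\Sha(E')[3^\infty]\cong(\Z/3\Z)^2$.
\end{corollary}

\begin{proof}
The composition factors of $E[3]$ are $\psi$ and $\psi\omega$, for a character $\psi$ with values in $\{\pm1\}$. The inertia group at $3$ has only one character of order $2$, namely $\omega$. So one of the two factors is unramified at $3$. The twist of $E$ by this factor has good reduction at $3$, and the composition factors of its $3$-torsion are $\Z/3\Z$ and $\mu_3$. We apply Theorem \ref{main} to this twist.
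\end{proof}

\section{An Example}
Let $p=5$, and let $E$ be the curve $y^2+y=x^3-x^2$ of conductor $11$. The point $(0,0)$ has order $5$. A positive squarefree $d$ is admissible if $11\mid d$ and $5\nmid d$. Following Gross \cite{Gro}, consider the ternary forms
\[
\begin{aligned}
Q_1&=4x^2+11y^2+12z^2+4xz,\\
Q_2&=3x^2+15y^2+15z^2+2xy+2xz-14yz .
\end{aligned}
\]
Let $r_i(n)$ be the number of representations of $n$ by $Q_i$, and put $b(n)=(r_2(n)-r_1(n))/2$. If $K_d$ has discriminant $D$, then $\sqrt{|D|}\,L(E_d,1)$ is $b(|D|)^2$ times a non-zero constant, up to a power of $2$ \cite{Gro,BS}. By direct counting we find the following values.
\[
\begin{array}{c|c|c|c|c|c}
d&|D|&|\Cl(K_d)|&r_1(|D|)&r_2(|D|)&b(|D|)\\\hline
33&132&4&4&6&1\\
143&143&10&12&12&0\\
649&2596&20&20&30&5
\end{array}
\]
The first line gives a field as in Proposition \ref{seed}, and $\Sel(E_{33})=0$. In the second line the class number is divisible by $5$, but $L(E_{143},1)=0$ and the Selmer group is infinite. So the divisibility of the class number does not determine the Selmer group. For the third line, comparison with the first and Proposition \ref{bsd} give
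\[
\Sha(E_{649})[5^\infty]\cong(\Z/5\Z)^2 .
\]
By Theorem \ref{main}, infinitely many admissible $d$ behave like $649$.

\end{document}
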